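# Short proofs of the main theorems on Boolean selfdecomposable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasebe, Noba, Sakuma and Ueda proved that the normal law $N(0,1)$ is Boolean selfdecomposable and that its large shifts are not. They also proved that a Boolean selfdecomposable law has at most two atoms and no singular continuous part. We give short proofs of both theorems from the definition. The first rests on one calculus identity, which also yields the exact set of admissible shifts. The second rests on one inequality between two Poisson integrals.

## 1. Introduction

For a probability measure $\mu$ on $\mathbb R$ and $z$ in the upper half-plane $\mathbb C^+$, put
$$G_\mu(z)=\int\frac{\mu(dt)}{z-t},\qquad F_\mu(z)=\frac1{G_\mu(z)}.$$
Boolean convolution [7] is defined by $F_{\mu\uplus\nu}(z)=F_\mu(z)+F_\nu(z)-z$. Let $D_c$ denote push-forward under $t\mapsto ct$. We call $\mu$ *Boolean selfdecomposable*, and write $\mu\in L(\uplus)$, if for every $c\in(0,1)$ there is a probability measure $\mu_c$ with $\mu=D_c\mu\uplus\mu_c$.

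We use two standard facts.

**Nevanlinna representation** ([7, Proposition 3.1]). The formula
$$F_\mu(z)=z-b+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\rho(dt)\tag{1}$$
gives a bijection between probability measures $\mu$ and pairs $(b,\rho)$, where $b\in\mathbb R$ and $\rho=\rho_\mu$ is a positive measure with $\int(1+t^2)^{-1}\rho(dt)<\infty$.

**Stieltjes inversion** ([6, Appendix F]). For a positive measure $\nu$ with $\int(1+t^2)^{-1}\nu(dt)<\infty$, let
$$P\nu(x+iy)=\int\frac{y}{(t-x)^2+y^2}\,\nu(dt).$$
If $P\nu$ extends continuously from $\mathbb C^+$ to an open interval $J\subset\mathbb R$, then $\nu(dx)=\pi^{-1}P\nu(x)\,dx$ on $J$. Note that $P\mu=-\operatorname{Im}G_\mu$ and $P\rho_\mu(z)=\operatorname{Im}F_\mu(z)-\operatorname{Im}z$.

Call $k:\mathbb R\setminus\{0\}\to[0,\infty)$ *unimodal* if it is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The following criterion is [3, Proposition 3.3]. We prove it directly in Section 2.

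**Lemma.** *We have $\mu\in L(\uplus)$ if and only if*
$$\rho_\mu=a\delta_0+|t|\,k(t)\,dt\quad\text{with $a\ge0$ and $k$ unimodal.}\tag{2}$$

Here $k$ is the function called $k_\mu$ in [3]. The two theorems are as follows.

**Theorem A (normal laws).** *For every $v>0$ we have $N(0,v)\in L(\uplus)$. More precisely, put*
$$E(x)=\int_0^1\frac{e^{s^2x^2/2}}{1+s^2}\,ds,\qquad M=\min_{x>0}\Big(x+\frac{E(x)}{E'(x)}\Big).$$
*Then $2<M<\infty$, and $N(m,v)\in L(\uplus)$ if and only if $|m|\le M\sqrt v$.*

**Theorem B (regularity).** *Let $\mu\in L(\uplus)$, with $k$ as in (2). Let $\alpha$ and $\beta$ be the infimum and supremum of $\{0\}\cup\{t:k(t)>0\}$.*

1. *If $k\not\equiv0$, then $\mu(\{0\})=0$.*
2. *The measure $\mu$ is absolutely continuous on $(\alpha,\beta)$.*
3. *If $\beta<\infty$, the restriction of $\mu$ to $[\beta,\infty)$ is carried by at most one point. The same holds for $(-\infty,\alpha]$ if $\alpha>-\infty$.*

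*In particular, $\mu$ has at most two atoms and no singular continuous part.*

### Previous results

Hasebe, Noba, Sakuma and Ueda proved Theorem B [3, Theorem 3.9]. They also proved that $N(0,v)\in L(\uplus)$ and that $N(m,v)\notin L(\uplus)$ when $|m|/\sqrt v$ is large [3, Theorems 4.3 and 4.4]. Their Remark 4.5 gives failure beyond a constant $M_0$, which equals our $M$, and estimates it numerically as $3.09$. The sharpness of this constant is supported there by simulations only.

I know of no other proofs of these theorems. Numbering and comparisons refer to the arXiv version of [3]. The journal version has the same abstract, but I have not compared its full text.

### What is new

- **The normal law is handled by an identity, with no estimates.** In [3] the problem is reduced to the bounds
$$\tfrac12\Big(R-\sqrt{R^2-\pi}\Big)\le\int_0^xe^{t^2}dt\le\tfrac12\Big(R+\sqrt{R^2-\pi}\Big),\qquad R=e^{x^2}/x,\quad x>0.$$
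These are then proved through four auxiliary calculus inequalities. We show instead that $1/k(x)=\sqrt{8\pi}\,|x|E(x)$, which visibly increases with $|x|$.
- **The threshold is proved to be exact.** This takes a few more lines, and the general theorem on shifts [3, Theorem 3.15] is not needed.
- **Regularity uses less boundary theory.** The proof in [3] uses the theorem that locates the singular part of a measure by infinite boundary values. It also compares horizontal and vertical limits at an endpoint, directly or by Lindelöf's theorem. We replace these steps by the inequality $\mu(I)\rho_\mu(I)\le|I|^2$ for intervals $I$ and by a sign check.
- **No free probability is used.** In [3] the Lemma is obtained from the Bercovici–Pata bijection and the theory of free selfdecomposability.

### Credit for the ingredients

The convexity argument in the Lemma is the classical one for Lévy's class $L$; see [5, §15]. Formula (4) below is classical and is also the starting point in [3]. Identity (5) is the imaginary-argument form of a textbook device for evaluating the Gaussian integral [1]. It is also the order-zero case of Durand's Nicholson-type integral for Hermite functions [2], quoted in [4, (N1)]. Inequality (7) is familiar and is used in [3] in the limit $\operatorname{Im}z\to0$; we use it at positive height. The first paragraph of the proof of Theorem B(3) follows [3].

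## 2. Proof of the Lemma

Write $\rho=\rho_\mu$. Since $F_{D_c\mu}(z)=cF_\mu(z/c)$, formula (1) gives $\rho_{D_c\mu}=c^2D_c\rho$. The pairs $(b,\rho)$ add under $\uplus$, and every pair occurs. Hence $\mu\in L(\uplus)$ if and only if
$$c^2D_c\rho\le\rho\qquad\text{for all }c\in(0,1).\tag{3}$$

If (2) holds, then $c^2D_c\rho=c^2a\delta_0+|t|k(t/c)\,dt\le\rho$.

Conversely, assume (3). The function $T(s)=\int_{(e^s,\infty)}t^{-2}\rho(dt)$ is finite and nonincreasing. Take $c=e^{-h}$ in (3) and integrate $t^{-2}$ over $(e^s,e^{s+h}]$ to get
$$T(s+h)-T(s+2h)\le T(s)-T(s+h).$$
So $T$ is monotone and midpoint convex, hence convex. Therefore $\rho(dt)=t\,k(t)\,dt$ on $(0,\infty)$, where $k(t)=-T'_+(\log t)$ is nonincreasing. The negative half-line is symmetric. ∎

## 3. Proof of Theorem A

Dilations preserve $L(\uplus)$, so we take $v=1$. Let $G$ and $F$ be the transforms of $N(0,1)$.

**The centred law.** Integrating $(z-u)^{-1}=-i\int_0^\infty e^{i(z-u)t}dt$ in $u$ against $N(0,1)$ gives
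$$G(z)=-i\int_0^\infty e^{izt-t^2/2}\,dt.$$
Thus $G$ extends to an entire function with $G(0)=-i\sqrt{\pi/2}$ and
$$G'(z)+zG(z)=\int_0^\infty(t-iz)\,e^{izt-t^2/2}\,dt=1.$$
Consequently, for real $x$,
$$e^{x^2/2}G(x)=H(x)-i\sqrt{\pi/2},\qquad H(x)=\int_0^xe^{t^2/2}\,dt.\tag{4}$$

The squared modulus of the right side is
$$H(x)^2+\frac\pi2=2\int_0^1\frac{e^{(1+s^2)x^2/2}}{1+s^2}\,ds=2e^{x^2/2}E(x).\tag{5}$$
Indeed, the two sides of the first equality equal $\pi/2$ at $x=0$, and their derivatives agree because $H(x)=x\int_0^1e^{s^2x^2/2}ds$.

By (4), $G$ has no real zero, so $F=1/G$ extends continuously to $\mathbb R$. By (4) and (5), $\operatorname{Im}F(x)=\sqrt{\pi/2}\,/(2E(x))$. Stieltjes inversion gives
$$\rho_{N(0,1)}(dx)=\frac{dx}{\sqrt{8\pi}\,E(x)}.\tag{6}$$
Since $E(x)$ increases with $|x|$, the function $k(x)=1/(\sqrt{8\pi}\,|x|E(x))$ is unimodal. By the Lemma, $N(0,1)\in L(\uplus)$.

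**The shifts.** Since $F_{N(m,1)}(z)=F(z-m)$, the measure $\rho_{N(m,1)}$ is the translate of (6). It equals $|x|k(x)\,dx$ with
$$k(x)=\frac1{\sqrt{8\pi}\,|x|E(x-m)}.$$
This function is continuous off $0$, so it has a unimodal version only if it is itself unimodal. Hence $N(m,1)\in L(\uplus)$ if and only if $xE(x-m)$ is nondecreasing on $\mathbb R$, that is,
$$E(x)+(x+m)E'(x)\ge0\qquad\text{for all }x\in\mathbb R.$$

This holds at $x=0$. Since $E$ is even and $E'>0$ on $(0,\infty)$, the conditions at $x$ and $-x$ together read
$$|m|\le p(x):=x+\frac{E(x)}{E'(x)}\qquad\text{for all }x>0.$$
Finally, the definition of $E$ gives $E'(x)<xE(x)$ for $x>0$, so $p(x)>x+1/x$. Thus $p$ attains its minimum $M$, and $2<M<\infty$. ∎

## 4. Proof of Theorem B

Write $F=F_\mu$, $G=G_\mu$ and $\rho=\rho_\mu$. On $\mathbb C^+$ we have
$$P\mu\cdot P\rho\le|G|\,|F|=1.\tag{7}$$

**Part 1.** At $z=iy$, inequality (7) gives
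$$\mu(\{0\})\int\frac{|t|k(t)}{t^2+y^2}\,dt\le1.$$
As $y\downarrow0$, the integral increases to $\int k(t)|t|^{-1}dt$. This is infinite when $k$ is unimodal and not identically zero. So $\mu(\{0\})=0$.

**Part 2.** We may assume $k\not\equiv0$, since otherwise $(\alpha,\beta)$ is empty. On $I=[x-y,x+y]$ the kernel $y/((t-x)^2+y^2)$ is at least $1/|I|$. So (7) gives
$$\mu(I)\,\rho(I)\le|I|^2.$$
Let $J$ be a compact interval in $(\alpha,\beta)\setminus\{0\}$. By unimodality, $|t|k(t)\ge\delta$ on $J$ for some $\delta>0$. Hence $\mu(I)\le|I|/\delta$ for all $I\subset J$. Thus $\mu$ is absolutely continuous on $(\alpha,\beta)\setminus\{0\}$, and Part 1 covers the origin.

**Part 3.** By symmetry it suffices to treat $[\beta,\infty)$. By (1), $F$ extends analytically across $(\beta,\infty)$. It is real there, with $F'(x)=1+\int(t-x)^{-2}\rho(dt)>0$, so it has at most one zero there. On the rest of $(\beta,\infty)$ the function $G=1/F$ extends continuously with real values, so $\mu$ gives that set no mass by Stieltjes inversion. If there is no zero, only the point $\beta$ can carry mass.

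If there is a zero $x_0$, then for $\beta<x<x_0$,
$$0>\frac1{F(x)}=\int\frac{\mu(dt)}{x-t}\ge\frac{\mu(\{\beta\})}{x-\beta}-\frac1{x_0-x}.$$
Letting $x\downarrow\beta$ gives $\mu(\{\beta\})=0$, so only $x_0$ can carry mass. ∎

## Appendix. The minimizer is unique

This appendix is not used above. It proves the other numerical observation in [3, Remark 4.5].

**Proposition.** *The second derivative of the density in (6) has exactly one zero in $(0,\infty)$. This zero is the unique minimizer of $p$.*

*Proof.* Put $\Delta=2E'^2-EE''$. Then $(1/E)''=\Delta/E^3$ and $p'=\Delta/E'^2$. Since $p$ attains its minimum, it suffices to show that $\Delta$ has at most one positive zero.

We use the standard single-crossing principle. Suppose $h\le0$ on $(0,t_0)$, $h\ge0$ on $(t_0,1)$, and $\int_0^1h=0$. Then $\int\phi h=\int(\phi-\phi(t_0))h\ge0$ for every bounded nondecreasing $\phi$. In particular, if the ratio $g_1/g_2$ of two probability densities on $(0,1)$ is increasing, then the second moment of $g_1$ is at least that of $g_2$.

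Write $E(x)=\int_0^1e^{tx^2/2}w(t)\,dt$ with $w(t)=1/(2\sqrt t\,(1+t))$. Then
$$\Delta(x)=\int_0^1\!\!\int_0^1\Big[2x^2st-\frac{x^2(s^2+t^2)}2-\frac{s+t}2\Big]e^{(s+t)x^2/2}w(s)w(t)\,ds\,dt.$$
Substitute $s=r(1+y)$ and $t=r(1-y)$, where $0<r<1$ and $|y|<Y(r):=\min(1,1/r-1)$. Put
$$q_r(y)=\frac1{\sqrt{1-y^2}\,\big((1+r)^2-r^2y^2\big)},\qquad W(r)=r\int_0^{Y(r)}q_r(y)\,dy.$$
Let $V(r)$ be the second moment of the probability density proportional to $q_r$ on $(0,Y(r))$, and let $\psi(r)=r(1-3V(r))$. The substitution gives
$$x^{-2}\Delta(x)=\int_0^1e^{rx^2}\big(\psi(r)-x^{-2}\big)W(r)\,dr.$$

For $r\le\frac12$ we have $Y=1$ and $q_r$ is increasing. Comparison with the uniform density gives $V\ge\frac13$, so $\psi\le0$.

For $r>\frac12$ the variable $u=y/Y\in(0,1)$ has density proportional to
$$(1-Y^2u^2)^{-1/2}(1-\kappa^2u^2)^{-1},\qquad\kappa=\frac{1-r}{1+r}.$$
Both $Y$ and $\kappa$ decrease with $r$, and $(1-Au^2)/(1-Bu^2)$ increases with $u$ when $0\le A<B\le1$. So the second moment of $u$ is nonincreasing in $r$, and hence so is $V$. It follows that for each $\varepsilon>0$ the set $\{\psi>\varepsilon\}$ is either empty or an interval with right endpoint $1$.

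Now let $\Delta(x_0)=0$ with $x_0>0$. The single-crossing principle applies to $h(r)=e^{rx_0^2}(\psi(r)-x_0^{-2})W(r)$. For $x>x_0$ it gives
$$x^{-2}\Delta(x)>\int_0^1e^{r(x^2-x_0^2)}h(r)\,dr\ge0.$$
So $\Delta$ has at most one positive zero. ∎
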